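# Every finite pattern of bridge genera is realized by hyperbolic knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Heegaard genus, the $h$-genus and the bridge genera $g_1,g_2,\dots$ of a knot satisfy a chain of elementary inequalities. Qiu, Wang and Zou showed that the first three invariants take all three possible relative values. We show that, in large genus, every finite list of values allowed by the chain is attained by infinitely many hyperbolic knots. Consequently every strictly decreasing sequence ending in $0$ is the tail of the bridge spectrum of a hyperbolic knot.

## 1. Introduction

For $b\ge1$, a *$(g,b)$-position* of a knot $K\subset S^3$ is a genus $g$ Heegaard surface that cuts $K$ into $b$ simultaneously boundary-parallel arcs on each side. In a *$(g,0)$-position*, $K$ is a core of one side. Let $g_b(K)$ be the least $g$ for which a $(g,b)$-position exists. Thus $g_0=g_H=t+1$, where $t$ is the tunnel number. Let $h(K)$ be the least genus of a Heegaard surface containing $K$. Then [Mo, QWZ]

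$$g_{b+1}\le g_b\le g_{b+1}+1,\qquad g_1\le h\le g_0. \tag{$*$}$$

**Previous results.** Qiu, Wang and Zou [QWZ], answering a conjecture of Morimoto [Mo], proved that

$$A_n=\{h=n<g_0\},\qquad B_n=\{g_1=n<h\},\qquad C_n=\{t=n<g_1\}$$

are infinite for all $n\geq1$. This settles the realization problem for $(g_0,h,g_1)$.

The later terms are usually studied through the *bridge spectrum* $(b_0,b_1,\dots)$, where $b_g$ is the genus $g$ bridge number. A *gap* is a drop by more than one. High-distance knots give spectra that end in one large gap followed by unit steps ([MMS, To]; see [Zu, §2]). Zupan [Zu] computed the spectra of many iterated torus knots, which have arbitrarily many gaps but are not hyperbolic. Bowman, Taylor and Zupan [BTZ] found hyperbolic knots with two gaps. I know of no earlier result that realizes arbitrary patterns, or that gives hyperbolic knots with arbitrarily many gaps.

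**New results.**

**Theorem.** *Let $N\ge2$, and let $a_0,\dots,a_N,\eta$ be integers with*

$$a_{b+1}\le a_b\le a_{b+1}+1\quad(0\le b<N),\qquad a_1\le\eta\le a_0,\qquad a_N\ge14(N+1)^2.$$

*Put $a_b=a_N$ for $b>N$. For every $b^*\ge N$ there is a hyperbolic knot $K'\subset S^3$ with*

$$h(K')=\eta,\qquad g_b(K')=a_b\quad(0\le b\le b^*).$$

Such a knot has bridge number greater than $b^*$. Hence infinitely many hyperbolic knots realize $(\eta,a_0,\dots,a_N)$.

**Corollary 1.** *Let $N\geq 2$ and $n\ge14(N+1)^2+N$. Divide each of $A_n,B_n,C_n$ into $2^{N-1}$ subfamilies according to the values $g_b-g_{b+1}\in\{0,1\}$, $1\le b<N$. Every subfamily contains infinitely many hyperbolic knots.*

**Corollary 2.** *Let $v_0>v_1>\dots>v_k=0$ be integers, with $k\geq1$, and let $\gamma\ge14(v_0+2)^2$. Infinitely many hyperbolic knots satisfy $b_{\gamma+j}=v_j$ for $0\le j\le k$. In particular, hyperbolic knots can have any number of consecutive gaps of prescribed sizes.*

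For Corollary 2, take $N=v_0+1$, $a_b=\gamma+\min\{j:v_j\le b\}$ and $\eta=a_0$. Since $h=g_0$, the two usual conventions for $b_g=0$ agree.

**Small genus.** Some lower bound on $a_N$ is necessary. For example, $(g_0,\dots,g_3)=(2,2,1,0)$ never occurs, because 3-bridge knots of tunnel number one have $g_1=1$ [CM]. I do not claim that the quadratic bound is optimal.

For $(g_0,h,g_1)$ alone, known examples supply hyperbolic knots for every $n$, except in $A_1$, which consists of torus knots.

- For $C_n$, use the knots of [MMS].
- For $B_n$, use high-distance $(n+1)$-bridge knots, whose spectrum is $(n+1,n,\dots,0)$ [Zu, §1].
- For $A_n$ with $n\ge2$, use the pretzel knots $P(6k,3,\dots,3)$ with $n+1$ entries. They lie on a genus $n$ Heegaard surface, and their 3-colorings force $g_0>n$.

**Method.** We build a knot with $N+1$ competing bridge positions, and then reglue several handlebodies in its complement by complicated maps. Any bridge position of bounded complexity then colors these handlebodies black or white. Each coloring gives two homological inequalities, and these show that one of the constructed positions is at least as good. The regluing adapts arguments of Kobayashi, Hempel [He] and Minsky–Moriah–Schleimer [MMS]. Section 5 adapts Johnson's spanning/splitting dichotomy [Jo].

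Throughout, $I=[-1,1]$ and $\nu(\cdot)$ is a regular neighborhood. A *meridian* of a compression body $U$ is an essential boundary curve that bounds a disk, and $\mathcal D(U)$ is the set of meridians. The *distance* of a Heegaard splitting is the curve-graph distance between its two meridian sets.

## 2. The construction

### Constants

Put $q=1$ if $\eta=a_0$. Otherwise $\eta=a_1=a_0-1$, and we put $q=2$. For $0\le i\le N$ set

$$x_i=a_{i+q-1}-a_N+1,$$

so that $1\le x_i\le N-i+1$. Set $p_0=x_0$, and for $i\ge1$ set

$$w_i=6i+3+x_i,\qquad p_i=6i+3+w_i.$$

Then $p_i+2w_i=2p_i+x_i$. Define $G$ and $\tau$ by

$$G=a_N-1=p_0+2\sum_{i=1}^Np_i+1+\tau.$$

Since $p_0+2\sum_{i\geq1} p_i\le13N^2+26N+1$, we have $\tau\ge2N+1$. Also

$$G+x_i=a_{i+q-1}. \tag{1}$$

### Pages

For $1\le i\le N$, draw on $S^2$ a diagram of a connected sum of $i$ trefoils, of either handedness, with $4i$ crossings. Choose it so that $2i+2$ marked points divide it into $i+1$ overpasses and $i+1$ underpasses. To obtain it, sum four-crossing two-bridge diagrams of the trefoil at marked points.

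Shade the $4i+2$ regions in checkerboard fashion, and modify the sphere away from the diagram as follows.

1. Join it to a second sphere by $2i+2$ tubes, one beside each marked point on the unshaded side.
2. Add a handle in each of the $4i+2$ regions.
3. In one region add $w_i$ further handles, forming a once-holed subsurface $Q_i$.

The result is a closed orientable surface $\hat R_i$ of genus $p_i$. The diagram still bounds the shaded regions.

Remove a disk from the second sphere to get $R_i$. Join the marked points to $\partial R_i$ by disjoint arcs, called *whiskers*, that run through the tubes and miss the added handles. Extend each underpass by its two whiskers to get a system $\alpha_i$ of $i+1$ disjoint proper arcs. The overpasses similarly give a system $\beta_i$ with the same endpoints. The knot

$$J_i=(\alpha_i\times\{-1\})\cup(\beta_i\times\{1\})\cup(\partial\alpha_i\times I)$$

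is represented in $\hat R_i\times I$ by our diagram.

Let $R_0$ be a once-holed surface of genus $p_0$.

### The book and the model knot

Write $S^3=O\cup(\Delta\times\partial D^2)$, where $O=S^1\times D^2$ and $\Delta$ is a disk with boundary $S^1$. Choose disjoint arcs $I_0,\dots,I_N\subset\partial D^2$ in cyclic order. Slightly larger arcs $I_i'$ give disjoint balls $\Delta\times I_i'$.

Embed the *page* $R_i\times I$ in the $i$th ball as a thickened copy of $\Delta$ stabilized $p_i$ times, with $\partial R_i\times I=S^1\times I_i$. For $i\ge1$, arrange that $w_i$ of the stabilizations make up $Q_i$, and that one whisker ends at a fixed point $\theta\in S^1$.

Start with the circle $\{\theta\}\times\partial D^2$. For each $i\ge1$, replace $\{\theta\}\times I_i$ by the complementary arc $\kappa_i$ of $J_i$.

Between the balls containing pages $0$ and $1$, attach a small unknotted 1-handle $e$ to $O$. Reroute the knot on the boundary so that it runs $q$ times over $e$ in the same direction. Locally this is a connected sum with a $(q,1)$-curve on an unknotted torus. Call the resulting knot $K$.

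The handlebodies $Q_i\times[\frac13,\frac23]$ are the *bubbles*. Let $Y$ be the union of $O$, $e$ and the pages, with the interiors of the bubbles removed. When convenient we push $K$ into the interior of $Y$.

The complement of $Y$ consists of $m=2N+1$ handlebodies: the $N$ bubbles and the $N+1$ *sectors* between consecutive pages. List them as $Z_1,\dots,Z_m$. The bubbles come first. The sectors follow in cyclic order, ending with the sector $Z_m$ between pages $0$ and $1$.

In each $Z_j$, stabilize a boundary-parallel surface at least once, using $\tau$ stabilizations in total. This gives splittings $Z_j=U_j\cup_{S_j}C_j$. Here $U_j$ is a handlebody and $C_j$ is a compression body with $\partial_-C_j=\partial Z_j$.

### Regluing

**Lemma 1.** *For every $d$ there are maps $\phi_j:S_j\to S_j$, acting trivially on $H_1(S_j;\mathbb Z/2)$, such that each splitting $Z_j'=U_j\cup_{\phi_j}C_j$ has distance greater than $d$ and $Y\cup\bigcup_jZ_j'\cong S^3$.*

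*Proof.* Let $M_j=S^3\setminus\operatorname{int}(U_1\cup\dots\cup U_j)$. Let $\mathcal C_j$ be the set of essential curves in $S_j$ that bound disks in $M_j$. Let $\mathcal G_j$ be the group generated by the squares of the Dehn twists about these curves.

Elements of $\mathcal G_j$ act trivially on mod 2 homology. They extend over $M_j$, fixing its other boundary components. So filling $M_j$ by any $\phi_j\in\mathcal G_j$ gives $M_{j-1}$, up to a homeomorphism fixing the boundary. Filling in the order $j=m,\dots,1$ gives $M_0=S^3$. It remains to fix $j$ and make the distance large.

*Step 1: a primitive curve in $\mathcal C_j$.* There is a curve $\mu\subset\partial Z_j$ that bounds a disk outside $Z_1\cup\dots\cup Z_j$ and is *primitive* in $Z_j$, meaning that it meets some meridian once.

- For a bubble, use a stabilization in $Q_i$.
- For a sector $Z_j$ with $j<m$, use a stabilization of the page between $Z_j$ and $Z_{j+1}$ that lies away from the bubble.
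- For $Z_m$, use the cocore of $e$.

Push $\mu$ onto $S_j$. Then $\mu\in\mathcal C_j$, and $\mu$ is primitive in $U_j$. It is also primitive in the handlebody $U_j^*$ obtained by filling $\partial_-C_j$ with a copy of $Z_j$. Note that $\mathcal D(C_j)\subset\mathcal D(U_j^*)$.

*Step 2: a pseudo-Anosov map.* Let $\mathcal B$ be the family of curves $\partial\nu(\mu\cup\beta)$, where $\beta$ is a curve meeting $\mu$ once. These are band sums of two copies of $\mu$, so $\mathcal B\subset\mathcal C_j$. The family is invariant under the stabilizer of $\mu$, so two of its members fill $S_j\setminus\mu$.

The same applies to a nonseparating meridian of $C_j$, which is not isotopic to $\mu$. Hence finitely many curves of $\mathcal C_j$ fill $S_j$. A product of high powers of their twists is pseudo-Anosov [Fa]. So $\mathcal G_j$ contains a pseudo-Anosov map $f$. Let $\lambda_+$ and $\lambda_-$ be its attracting and repelling laminations.

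*Step 3: moving laminations away from meridians.* We claim that for $U\in\{U_j,U_j^*\}$ and $\lambda\in\{\lambda_+,\lambda_-\}$, some $\psi\in\mathcal G_j$ moves $\lambda$ outside the closure of $\mathcal D(U)$ in $\mathcal{PML}(S_j)$.

Since $\mu$ is primitive, we can write $U=F\times I$ with $F$ planar and $\mu$ a component of $\partial F\times\{0\}$. Cutting $F$ into hexagons gives a pants decomposition of $S_j$ by meridians.

Let $n_1,n_2,n_3$ be the intersection numbers of a measured lamination with the cuffs of a pair of pants. The lamination has a *seam* joining cuffs 1 and 2 exactly when

$$\min(n_1,n_2,n_1+n_2-n_3)>0.$$

This is an open condition. Call a lamination *full* if it has all three seams in every pair of pants. The multicurve $\partial F\times\{0\}$ is full. No meridian is full, since a meridian either misses the cuffs or, by an outermost arc argument, has an arc returning to the same cuff.

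Let $\gamma=(\partial F\times\{0\})\setminus\mu$. Choose a member of $\mathcal B$ meeting every component of $\gamma$, and twist it many times about $\gamma$. The resulting curve $\alpha\in\mathcal B$ is projectively close to a positive weighting of $\gamma$, so it has every seam of $\gamma$. Thus the multicurve $\alpha\cup\mu$ is full.

Write $T_\alpha,T_\mu$ for the Dehn twists. Then $(T_\alpha T_\mu)^{2k}\lambda$ converges projectively to a positive weighting of $\alpha\cup\mu$. It is therefore full for large $k$, which proves the claim.

*Step 4: large distance.* Choose $\psi_\pm\in\mathcal G_j$ with $\psi_+\lambda_+\notin\overline{\mathcal D(U_j^*)}$ and $\psi_-\lambda_-\notin\overline{\mathcal D(U_j)}$. By north–south dynamics, the sets $\psi_+f^k\psi_-^{-1}\mathcal D(U_j)$ converge to $\psi_+\lambda_+$.

Suppose that for infinitely many $k$ a path of length at most $d$ joins this set to $\mathcal D(U_j^*)$. Pass to limits in $\mathcal{PML}$, vertex by vertex. Consecutive limits have intersection number zero. Since $\psi_+\lambda_+$ is filling and uniquely ergodic, every limit equals $\psi_+\lambda_+$. This contradicts the choice of $\psi_+$. So $\phi_j=\psi_+f^k\psi_-^{-1}$ works for large $k$. ∎

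Let $K'$ be the knot $K\subset Y$ viewed in the reglued sphere. We show that it satisfies the Theorem when $d$ is large.

## 3. Upper bounds

**Lemma 2.** *For $0\le i\le N$, the knot $K'$ has a $(G+x_i,\ i+q-1)$-position. Moreover $h(K')\le G+x_0$.*

*Proof.* We first work in the original sphere and omit $e$.

*The surface.* If $i=0$, call every page *double*. If $i\ge1$, call pages $0$ and $i$ *single* and the others double. Take the following surfaces:

- from each double page, the two surfaces $R_j\times\{\pm1\}$;
- from page $0$, if it is single, the surface $R_0\times\{0\}$;
- from the single page $i\geq1$, the surface $R_i\times\{0\}$, tubed vertically to the boundary of a neighborhood of the bubble.

The last surface has genus $p_i+2w_i$. Since the bubble is a neighborhood of a level wedge of circles, removing it and the tube from $R_i\times[0,1]$ amounts to drilling $2w_i$ arcs parallel to $R_i\times\{0\}$.

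These surfaces cut $S^3\setminus\operatorname{int}O$ into handlebodies. Each is built from balls and collared copies of some of the $Z_j$ by attaching 1-handles. For a double page with a bubble, this holds because $R_j$ is obtained from $Q_j$ by attaching bands.

The number of surfaces is even, so the regions fall alternately into two classes. Write $S^1=\sigma_1\cup\sigma_2$ as a union of two arcs, with $\theta$ a common endpoint. Add $\sigma_1\times D^2$ to the first class and $\sigma_2\times D^2$ to the second. Both unions are boundary connected sums of handlebodies, so their common boundary $H$ is a Heegaard surface.

The intersection $H\cap O$ is a holed sphere containing $\{\theta\}\times\partial D^2$. So the genus of $H$ is the sum of the genera of the chosen surfaces.

Now restore $e$, sliding it and the nearby arc of $K$ into the adjacent part of $H\cap\partial O$. This stabilizes $H$ once. The genus of $H$ is now $G+x_i-\tau$.

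*The knot.* In a double page, slide the vertical segments of $\kappa_j$ along $S^1\setminus\{\theta\}$ into whichever of $\sigma_1\times I_j$ and $\sigma_2\times I_j$ lies in $H$. Then $\kappa_j\subset H$. If $i=0$, all of $K$ now lies in $H$.

If $i\ge1$, push the vertical segments of $\kappa_i$ slightly into the page. Then $K$ consists of an arc $\epsilon\subset H$ and $i+1$ arcs on each side of $H$. These arcs have bridge disks $\alpha_i\times[-1,0]$ and $\beta_i\times[0,1]$. The disks miss the bubble, and they meet $\epsilon$ only at its endpoints. The two ends of $\epsilon$ continue into opposite sides of $H$.

*Regluing.* Each $Z_j$ is joined to $H$ by a product region over a small disk that misses $K$, the bridge disks and the cocore of $e$. After regluing, extend the 1-handles of $C_j$ through this region and transfer them to the opposite side of $H$. This is the usual amalgamation. It gives a Heegaard surface of genus $G+x_i$, with respect to which $K'$ has the same description.

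*Counting bridges.* For $i=0$ we get $h(K')\le G+x_0$, and hence a 1-bridge position of that genus. If $q=1$, the knot meets the boundary of the cocore of $e$ once, so it can be pushed to a core.

For $i\ge1$, pushing $\epsilon$ off the surface gives $i+1$ bridges, as required when $q=2$.

Suppose $q=1$. Let $W$ be the side containing the cocore $\delta$ of $e$, and let $V$ be the other side. Move the arc in $V$ adjacent to $\epsilon$ across its bridge disk. This extends $\epsilon$ to an arc in the surface that crosses $\partial\delta$ once and joins two distinct arcs in $W$. Push this arc into $W$.

In $W$ cut along $\delta$, this only drags two endpoints of a trivial tangle to the two copies of $\delta$. Regluing along $\delta$ joins two bridge disks into one. So there are $i$ trivial arcs on each side. ∎

## 4. Hyperbolicity

**Lemma 3.** *For large $d$, the surfaces $\partial Z_j'$ are incompressible in $S^3\setminus K'$, and $K'$ is hyperbolic.*

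*Proof.* We first study $X=Y\setminus\operatorname{int}\nu(K)$.

*The group of $Y$.* Let $Y^-$ be $Y$ without $e$. It deformation retracts to a complex made of $R_0$, the surfaces $R_i\setminus \operatorname{int}Q_i$, and two copies of each $Q_i$, glued along boundary circles. Give these surfaces hyperbolic metrics with geodesic boundaries of equal length.

The complex is then locally CAT$(-1)$ [BH, II.11], and the components of $\partial Y^-$ correspond to locally convex closed subsurfaces. Hence $Y^-$ is irreducible with incompressible boundary. Also $Y$ is irreducible, and $\pi_1Y=\langle x\rangle*\pi_1Y^-$ is torsion-free and contains no $\mathbb Z^2$.

Project page 2 vertically and collapse the rest of $Y$ to a point. This gives a map $Y\to\hat R_2$ that is constant on $\partial Z_m$. It sends $K$ to the curve of the diagram, which is a cyclically reduced loop in a graph. This graph is $\pi_1$-injective, because none of its complementary regions is a disk.

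So $K$ is not homotopic into $\partial Z_m$, and it represents $x^qw$ with $1\ne w\in\pi_1Y^-$. In particular $K$ is nontrivial and is not a proper power. It follows that $X$ is irreducible.

*Disks.* The manifold $Y$ is obtained from $Y^-$ by attaching one 1-handle. So a compressing disk for $\partial Y$ is either isotopic to the cocore, or cuts off a solid torus containing a copy of the cocore. The knot meets the cocore algebraically $q\ne0$ times. If such a disk missed $K$, then $K$ would lie in that solid torus and be homotopic into $\partial Z_m$. Thus $\partial Y$ is incompressible in $X$.

*The kernel $\Pi$ of $\pi_1X\to\pi_1Y$ is free.* Retract each $\kappa_i$ along all whiskers except the one at $\theta$, and separate its two end strands. It now projects to a generic arc. Let $\Omega_i\subset R_i$ be a regular neighborhood of this arc together with $\partial R_i$. Let $\Omega_0$ be a collar of $\partial R_0$.

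Every component of $R_i\setminus\Omega_i$ has positive genus. So the frontier of

$$Y_K=O\cup e\cup\bigcup_i(\Omega_i\times I)$$

consists of incompressible annuli disjoint from $K$. Passing to universal covers, $\Pi=\pi_1(\tilde Y\setminus\tilde K)$ is a free product of copies of $\pi_1(\tilde Y_K\setminus\tilde K)$.

Cut $Y_K$ into balls along the cocore of $e$, one vertical disk across each edge of the projected arcs, and a meridian disk of $O$ that misses $K$, extended across the collars. In each ball, every arc of $K$ joins two different boundary copies of cutting disks. The arcs are simultaneously parallel to disjoint arcs in the rest of the boundary.

Hence, for any one such disk $\delta$, the group of the ball minus $K$ is the free product of $\pi_1(\delta\setminus K)$ and a free group. The cover $\tilde Y_K$ is a tree of such balls. Adding them one at a time shows that $\pi_1(\tilde Y_K\setminus\tilde K)$ is free.

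*Tori.* Let $\Theta\subset X$ be an incompressible torus. The map $\pi_1\Theta\to\pi_1Y$ is not injective, and it is nontrivial because $\Pi$ is free. So $\Theta$ bounds a $\pi_1$-injective solid torus $O'\subset Y$, which must contain $K$. Since $K$ is nontrivial and not a proper power, it generates $\pi_1O'$.

The kernel of $\pi_1(O'\setminus K)\to\pi_1O'$ embeds in $\Pi$, so it is free. It is the group of the complement of one proper line in $D^2\times\mathbb R$, so its abelianization is $\mathbb Z$, generated by a meridian. Therefore $\pi_1(O'\setminus K)\cong\mathbb Z^2$, and $\Theta$ is parallel to $\partial\nu(K)$.

*Gluing.* A manifold with a Heegaard splitting of sufficiently large distance has no essential sphere, disk, annulus or torus [He, Sc]. This applies to each $Z_j'$. So the surfaces $\partial Z_j'$ are incompressible in the exterior $X\cup\bigcup Z_j'$ of $K'$, and every incompressible torus can be isotoped into $X$.

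The exterior is therefore atoroidal. It contains a closed incompressible surface of genus at least two, so $K'$ is neither trivial nor a torus knot. By Thurston's theorem, $K'$ is hyperbolic. ∎

## 5. Sweepouts

A $(g,b)$-position of $K'$ gives a sweepout of $S^3$ by Heegaard surfaces $H_t$, $0<t<1$, collapsing to graphs at the two ends. Let $V_t$ and $W_t$ be the handlebodies below and above $H_t$. For $b\ge1$ we take $K'$ vertical in the product region. For $b=0$ we put $K'$ in the upper graph.

We also allow *level positions*, in which $K'\subset H_{1/2}$. For these we set $b=0$.

Say that a closed surface $S$ is *below* $H_t$ if $S\cap W_t$ lies in an open disk of $S$. Say that it is *above* $H_t$ if $S\cap V_t$ lies in an open disk of $S$.

**Lemma 4.** *Given $n$, the following holds for large $d$. For every such sweepout with $g+b\le n$, and every $j$, there are disjoint parallel copies $S_j^-,S_j^+$ of $S_j$ in $\operatorname{int}Z_j'$, and an open interval of times $t$ at which $S_j^-$ is below $H_t$ and $S_j^+$ is above $H_t$.*

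*Proof.* Choose a product of copies $S(s)$ of $S_j$, $0\le s\le1$, running from near a spine of $U_j$ to near a spine of $C_j$.

We may arrange that $S(0)$ carries two meridians of $U_j$ such that no $H_t$ meets both. To do so, take tiny meridians around two points of a spine edge at different sweepout heights. Arrange the same for $S(1)$ and $C_j$.

By general position, $S(1/2)$ is above $H_\varepsilon$ and below $H_{1-\varepsilon}$ for small $\varepsilon$. Perturb the product so that the functions $s|_{H_t}$, $\varepsilon\le t\le1-\varepsilon$, form a generic family in the sense of Cerf. Each critical level then contains at most two Morse critical points, or one birth–death point.

The set of $t$ for which some $S(s)$ is above $H_t$ is open. So is the set for which some $S(s)$ is below $H_t$. If these sets meet, we are done. Otherwise some $t\in[\varepsilon,1-\varepsilon]$ lies in neither. We fix this $t$ and bound the distance of $S_j$ in terms of $n$.

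Choose regular values $s_0<\dots<s_u$ separating the critical values in $(0,1)$, with $s_0$ near $0$ and $s_u$ near $1$. Let $\mathcal E_r$ be the set of curves of $H_t\cap S(s_r)$ that are essential in $S(s_r)$. It is nonempty, since otherwise $S(s_r)$ would be above or below $H_t$.

Consecutive intersections differ by at most two disjoint band moves, and by births or deaths of trivial circles. So curves in $\mathcal E_r$ and $\mathcal E_{r+1}$ have universally bounded intersection number, and hence universally bounded distance.

Call $r$ *inner* if some curve of $\mathcal E_r$ misses a meridian of $U_j$, and *outer* if some curve misses a meridian of $C_j$. The index $0$ is inner and $u$ is outer. For large $d$, no index is both. Choose $k<l$ with $k$ inner, $l$ outer, and no index strictly between them of either kind. If $l=k+1$, the distance is already bounded. Otherwise put

$$\mathcal E=\bigcup_{k<r<l}\mathcal E_r.$$

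No curve of $\mathcal E$ is null-homotopic on either side of its level in $S^3\setminus K'$. Indeed, since $\partial Z_j'$ is incompressible, Dehn's lemma would make it a meridian of $U_j$ or $C_j$.

Suppose $A\subset H_t\setminus K'$ is a disk or annulus with boundary in $\mathcal E$ and interior disjoint from $\mathcal E$. Cut $A$ along the levels $S(s_r)$, $k<r<l$, and take a piece meeting $\partial A$. Its boundary curves outside $\partial A$ are trivial in their levels, so we can cap them off there.

By the previous paragraph, the result cannot be a singular disk. So $A$ is an annulus, and its boundary curves are homotopic within one complementary region of these levels. Either they are isotopic in $S_j$, or both lie in $\mathcal E_{k+1}$, or both lie in $\mathcal E_{l-1}$.

In particular, no curve of $\mathcal E$ bounds a disk in $H_t\setminus K'$. The number of parallelism classes of these curves in $H_t\setminus K'$ is thus bounded in terms of $n$. By the statement about annuli, each class either represents a single vertex of the curve graph of $S_j$, or represents only vertices of $\mathcal E_{k+1}\cup\mathcal E_{l-1}$.

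So $\mathcal E$ is covered by a bounded number of sets of diameter at most one. Since consecutive $\mathcal E_r$ are a bounded distance apart, the distance from $\mathcal E_k$ to $\mathcal E_l$ is bounded in terms of $n$. This is impossible for large $d$. ∎

## 6. A homological inequality

We use two coefficient settings.

- *Untwisted:* $E=S^3$, with coefficients $\mathbb F_3$.
- *Twisted:* $E$ is the knot complement, with the rank one local system $\mathcal L$ over $\mathbb F_3$ in which a meridian of the knot acts by $-1$.

Let $\Lambda,\Lambda'\subset E$ be disjoint unions of graphs or handlebodies, and let $\iota:H_1(\Lambda)\to H_1(E\setminus\Lambda')$ be induced by inclusion. Define

$$c(\Lambda,\Lambda')=\dim H_1(\Lambda)+\dim\operatorname{coker}\iota=\dim H_1(E\setminus\Lambda')+\dim\ker\iota. \tag{2}$$

Given a black and white coloring of the $U_j$, take $\Lambda$ to be the black ones and $\Lambda'$ the white ones. Write $c^+$ and $c^-$ for the untwisted and twisted values.

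These numbers are unchanged by our regluing. The maps $\phi_j$ act trivially mod 2, so $\mathcal L$ is unchanged on $E^\circ=E\setminus\bigcup\operatorname{int}U_j$. The dimension of $H_1(U_j)$ depends only on the genus and on whether the coefficients are trivial on $S_j$. Finally,

$$\operatorname{coker}\iota=\operatorname{coker}\bigl(H_1(\partial\Lambda)\to H_1(E^\circ)\bigr).$$

**Lemma 5.** *Let $d$ be as in Lemma 4. For every $(g,b)$-position of $K'$ with $g+b\le n$, there is a coloring with*

$$g\ge c^+,\qquad g+b-1\ge c^-.$$

*If $q=1$, the same holds for level positions, with $b=0$.*

*Proof.* Choose distinct times $t_j\ne\frac12$ from the intervals of Lemma 4. After an isotopy, $U_j$ is the handlebody bounded by $S_j^+$. Color it black if $S_j^-\subset U_j$, and white otherwise.

*Bridge and core positions.* For this part, renumber so that $t_1<\dots<t_m$. Put $V=V_t\cap E$ for $t$ close to $1$. Then $\dim H_1(V)$ is $g$ in the untwisted setting and $g+b-1$ in the twisted one, and $H_1(V)\to H_1(E)$ is onto. We show that $\dim H_1(V)\ge c(\Lambda,\Lambda')$.

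Let $E_k$ be $E$ minus the white $U_j$ with $j\ge k$. Thus $E_1=E\setminus\Lambda'$ and $E_{m+1}=E$. Since $V_{t_k}$ contains all of $S_k^-$ outside a disk, we can choose spaces of cycles $L_k$ as follows.

- For black $k$, the cycles lie in $S_k^-\cap V_{t_k}$, and $L_k$ maps isomorphically onto $H_1(U_k)$.
- For white $k$, the cycles lie in $S_k^-\cap V_{t_k}$, and $L_k$ maps isomorphically onto the kernel of the surjection $H_1(E_k)\to H_1(E_{k+1})$. This kernel is spanned by meridians of $U_k$.
- The cycles of $L_{m+1}$ lie in $V$, and $L_{m+1}$ maps isomorphically onto $H_1(E)$.

View $\ker\iota$ as a subspace of $\bigoplus_{k\text{ black}}L_k$, and set

$$L=\ker\iota\ \oplus\bigoplus_{k\text{ white}}L_k\ \oplus L_{m+1}.$$

The dimensions telescope, so $\dim L=c(\Lambda,\Lambda')$ by (2). We claim that $L\to H_1(V)$ is injective.

Suppose that $0\ne z\in L$ bounds in $V$. Mapping to $H_1(E)$ shows that its $L_{m+1}$-component vanishes. Let $z_k$ be its last nonzero component. Then $z$ lies in $V_{t_k}\cap E$. This set includes into $V$ by a homotopy equivalence, so

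$$z\text{ bounds in }V_{t_k}\cap E. \tag{3}$$

For $j\ge k$, the handlebody $V_{t_k}$ meets $S_j^+$ only inside a disk. By Mayer–Vietoris, when spaces are glued along disjoint disks, the direct sum of their first homology groups injects into that of the union. So we may cut $E$ along any collection of the surfaces $S_j^+$ with $j\geq k$, and the part of $z$ in each piece bounds in that piece.

If $k$ is black, cut along $S_k^+$. Then $z_k=0$ in $H_1(U_k)$, a contradiction.

If $k$ is white, cut along all white $S_j^+$ with $j\ge k$. Then $z=0$ in $H_1(E_k)$. The $\ker\iota$-component and the earlier white components already vanish there. So $z_k=0$ in $H_1(E_k)$, again a contradiction.

*Level positions, with $q=1$.* The untwisted argument is unchanged. In the twisted setting we must check that $\dim H_1(V)=g-1$, and that (3) holds when $t_k<\frac12$.

Let $j_0$ index the sector adjacent to $e$. Put $S'=S_{j_0}^-$ if $t_{j_0}<\frac12$, and $S'=S_{j_0}^+$ otherwise. Extend the cocore of $e$ inside this sector to a disk $\delta$ with $\delta\cap S'=\partial\delta$. Since $S'\cap H_{1/2}$ lies in a disk, we may assume that $\partial\delta$ misses $H_{1/2}$. The disk $\delta$ meets $K'$ once and misses the other $Z_j'$.

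Make $\delta$ transverse to $H_{1/2}$. The circle of intersection through $\delta\cap K'$ bounds a subdisk $\delta'$. We may assume that a collar of $\partial\delta'$ in $\delta'$ lies in $V_{1/2}$. If it does not, reverse the sweepout before defining the coloring; this leaves $S'$ unchanged.

Let $V'=V_{1/2}\setminus\operatorname{int}\nu(K')$, and let $A$ be the annulus $V'\cap\partial\nu(K')$. The local system is trivial on $\delta'\setminus K'$. So the properly embedded surface $\delta'\cap V'$ defines a class $\xi\in H^1(V';\mathcal L)$.

This surface meets the core of $A$ once. Hence $\xi$ is injective on $H_1(A)$, which has dimension at most one. The surface misses every $S_j^-$ with $t_j<\frac12$, so $\xi$ vanishes on the corresponding $L_j$.

Now $V\simeq V'\cup_A\partial\nu(K')$, and the torus $\partial\nu(K')$ is $\mathcal L$-acyclic. Mayer–Vietoris gives an exact sequence

$$0\to H_2(V)\to H_1(A)\to H_1(V')\to H_1(V).$$

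The class $\xi$ shows that $H_2(V)=0$. Since also $H_0(V)=0$, we get $\dim H_1(V)=-\chi(V)=g-1$.

Finally, suppose $t_k<\frac12$ and $z$ bounds in $V$. Its class in $H_1(V')$ comes from $H_1(A)$ and is killed by $\xi$, so it is zero. The inclusion $V_{t_k}\subset V'$ is a homotopy equivalence, so (3) holds. ∎

## 7. The cost of a coloring

**Lemma 6.** *For every coloring there is $i\in\{0,\dots,N\}$ with*

$$c^+\ge G+x_i,\qquad c^-\ge G+x_i+i+q-2.$$

*Proof.* We compute before regluing.

*Decomposition into summands.* Push $K$ so that it meets each ball $\Delta\times I_i'$ in one arc. Capping off this ball gives a 3-sphere containing $\hat R_i\times I$ and the knot $J_i$. For $i=0$, the surface $\hat R_0$ is $R_0$ capped by a disk, and $J_0$ is a small unknot.

Let $\Gamma_i^\pm$ be spines of the two handlebodies complementary to $\hat R_i\times I$. Each has rank $p_i$. For $i\ge1$, let $\Gamma_i'$ be a spine of the bubble, of rank $2w_i$. The handle $e$ contributes a circle $\ell\subset Z_m$ that links $K$ exactly $q$ times. The stabilizations of the $S_j$ contribute $\tau$ split unknotted circles.

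Each $U_j$ is a neighborhood of some of these graphs, joined by arcs in the pattern of a tree. Give each graph the color of its $U_j$.

The checkerboard shading shows that $J_i$ bounds mod 2 in $\hat R_i\times I$. So $\mathcal L$ is trivial on both faces $\hat R_i\times\{\pm1\}$, and hence on $\Gamma_i^\pm$. It is also trivial on $\Gamma_i'$, which moves vertically to either face without meeting $J_i$. Thus $\mathcal L$ is trivial on all the graphs, except on $\ell$ when $q=1$.

It follows that deleting the joining arcs leaves $H_1(\Lambda)$ unchanged and replaces $H_1(E\setminus\Lambda')$ by a quotient. So the deletion does not increase $c$.

After the deletion, the configuration is a connected sum along $K$. There is one summand for each page, one for $\ell$, and one for each split circle. The number $c$ is additive over these summands, because spheres are simply connected and twice-punctured spheres are $\mathcal L$-acyclic.

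*Basic estimates.* In each summand,

$$c\ge\max\bigl(\dim H_1(\Lambda),\ \dim H_1(\Lambda')\bigr).$$

The first bound is immediate from (2). The second follows from (2) and the duality inequality $\dim H_1(M)\ge\frac12\dim H_1(\partial M)$ for compact orientable 3-manifolds, which holds for both coefficient systems.

So each split circle contributes at least $1$. The circle $\ell$ contributes at least $1$ to $c^+$ and at least $q-1$ to $c^-$. The pages contribute at least the following amounts.

| | $\Gamma_i^\pm$ have the same color | $\Gamma_i^\pm$ have different colors |
|---|---|---|
| $i=0$ | $2p_0=p_0+x_0$ | $p_0$ |
| $i\ge1$ | $2p_i$ | $p_i+2w_i=2p_i+x_i$ |

If all sectors have the same color, adding these bounds proves the lemma with $i=0$.

Otherwise some page $i\ge1$ separates sectors of different colors, since pages $1,\dots,N$ connect all the sectors in a chain. It suffices to show that the twisted contribution of this page is at least $p_i+2w_i+i$.

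*The extra twisted classes.* In this summand, let $M$ be the union of $(\hat R_i\times I)\setminus J_i$ and the black complementary handlebody. Kill the fundamental group of that handlebody in $\pi_1M$. The quotient has the Wirtinger presentation of the diagram seen from the black side (see [KK]).

This presentation is unaffected by the tubes and handles added to $S^2$. So the quotient is the group $\pi$ of a connected sum of $i$ trefoils.

The Fox 3-colorings of that knot form a space of dimension $i+1$. Modulo constant colorings, this space is $H^1(\pi;\mathcal L)$. Pulling back gives $i$ independent classes in $H^1(M;\mathcal L)$. They vanish on the black handlebody, and therefore also on $\Gamma_i'$.

If the bubble is black, then $\dim H_1(\Lambda)=p_i+2w_i$, and these classes give $\dim\operatorname{coker}\iota\ge i$.

If the bubble is white, then $\dim H_1(\Lambda)=p_i$. Take $2w_i$ simple closed curves forming a basis of $H_1(Q_i)$. Over each, take the vertical annulus from the bubble to the white face. These annuli miss $J_i$ and the black handlebody, and $\mathcal L$ is trivial on them.

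They define $2w_i$ classes on $M$ minus the bubble, and these classes are independent on the meridians of the bubble. The previous $i$ classes vanish on those meridians and remain independent. So $\dim\operatorname{coker}\iota\ge2w_i+i$.

In both cases (2) gives the required bound. ∎

## 8. Proof of the Theorem

Put $n=a_0+b^*$, and choose $d$ large enough for Lemmas 3 and 4. The knot $K'$ is hyperbolic by Lemma 3.

*Upper bounds.* Lemma 2 and (1) give $g_b(K')\le a_b$ for $q-1\le b\le N$. By $(*)$ the same holds for $b>N$. If $q=2$, then also $g_0(K')\le a_1+1=a_0$.

*Lower bounds.* Let $b\le b^*$ and $g=g_b(K')$, so that $g+b\le n$. Lemmas 5 and 6, together with (1), give an index $k=i+q-1$ such that

$$g\ge a_k,\qquad g+b\ge a_k+k.$$

If $k\le b$, then $g\ge a_k\ge a_b$. If $k>b$, then $g\ge a_k+(k-b)\ge a_b$. Hence $g_b(K')=a_b$.

*The $h$-genus.* If $q=2$, then

$$a_1=g_1(K')\le h(K')\le G+x_0=a_1,$$

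so $h(K')=\eta$. If $q=1$, apply Lemmas 5 and 6 to a level position of genus $h(K')\le a_0$. This gives $h(K')\ge a_k+k\ge a_0$ for some $k$. So $h(K')=a_0=\eta$. ∎
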